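# Non-Negative Wavefunctions and Coherent Gibbs States

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hastings proved that a non-negative wavefunction with zero correlation length on a line is close to a coherent Gibbs state, and conjectured that the same holds in higher dimensions. We disprove this conjecture in every dimension $D\geq 2$. Our counterexamples are built from the triangular color code. They are exactly Markov, and they stay far from coherent Gibbs states even when the range of interaction is proportional to the size of the system. We then show that the other half of the one-dimensional theory, the suppression of teleportation, does have counterparts in all dimensions. Namely, we bound the entanglement left by a measurement, both for arbitrary regions and for typical sites. Finally, we construct Gibbs approximations to general non-negative states with zero correlation length. For Markov states on $N$ sites, the worst-case relative entropy from the Gibbs states of range $\ell$ is of order exactly $N/\ell^2$.

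**Contents.** Introduction · 1. Physical Intuition · 2. Mathematical Preliminaries · 3. Color Code States · 4. Measurements on Non-Negative States · 5. Approximation by Coherent Gibbs States · References

## Introduction

A standard way to produce a quantum many-body state is to take the square root of a classical Boltzmann distribution (see, for instance, [VWPC06]). The resulting *coherent Gibbs states* have non-negative amplitudes, and their local observables can be computed within classical statistical mechanics. It is natural to ask whether every non-negative state with short-range correlations is approximately of this form. Hastings raised this question in his study of the intrinsic sign problem [Has16]. He answered it affirmatively for one-dimensional states with zero correlation length, and conjectured the same answer in higher dimensions. He proposed the conjecture as a step towards understanding which topological orders admit non-negative wavefunctions.

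The one-dimensional argument has two parts. First, non-negativity limits teleportation: after a long interval is measured, little entanglement remains between its two sides. Second, the resulting approximate Markov property yields a Gibbs form.

The first part has since been studied under the name of measurement-induced entanglement. Lin, Ye, Zou, Sang and Hsieh bounded it for non-negative stabilizer states, and bounded it between two single qubits of a non-negative state by a two-point function [LYZ+23]. Hastings' theorem also enters the theory of neural quantum states [YSBP24] and that of mixed-state phases [LFH26], in both cases only in dimension one. Without a condition on signs, teleportation is generic in two dimensions, even for states prepared by circuits of constant depth [NLD+22, BGLS24, MHM24]. To our knowledge, no decay was known for general non-negative states with zero correlation length in dimension two or more.

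The second part is a form of the Hammersley–Clifford theorem. That theorem can fail for distributions with zeros [Mou74, GMS06, CM16]. The question here is whether it can fail robustly, at a macroscopic range, for a distribution whose square root has no correlations at all between non-adjacent regions. We will see that it can.

### Results

We consider $N=L^D$ sites of dimension $d$, arranged in a cube. A state has *zero correlation length* if any two non-adjacent regions, of whatever size and shape, are in a product state. It is *Markov* if two such regions are left unentangled when all the other sites are measured. Precise definitions are given in §2.

**Theorem A** (Theorem 3.2.1). *Let $D\geq 2$, $d=4$, $\ell\geq1$ and $L\geq 8\ell$. There is a non-negative Markov state $\psi$ with zero correlation length such that every coherent Gibbs state $\varphi$ of range $\ell$ satisfies*
$$\langle\psi|\varphi\rangle^2\leq (4/5)^{\lfloor L/8\ell\rfloor^D},\qquad \mathrm{KL}(\psi^2\,\|\,\varphi^2)\geq \ell^{D-2}\lfloor L/8\ell\rfloor^D\log 2 .$$
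*In particular, Hastings' conjecture is false in every dimension $D\geq2$.*

No bound is imposed on the strength of the interactions. Since these states are Markov, it is the second part of the one-dimensional argument that breaks down. The first part has the following counterparts.

**Theorem B** (Theorems 4.1.1 and 4.2.1). *Let $\psi$ be a non-negative state with zero correlation length, in any dimension.*

1. *Measure $r\geq2$ layers around any region $A$, and suppose that each layer has at most $s$ sites. Then the largest eigenvalue of the state left on $A$ has expectation at least $d^{-6s/\lfloor\log_2 r\rfloor}$.*
2. *Measure all the sites of a cube of side $r$ except one, chosen uniformly at random. Then the state of that site is at expected trace distance $O(r^{-1/2})$ from the square root of its conditional distribution.*

The argument for the second statement also shows that a translation-invariant pure state of this kind on $\mathbb Z^D$ is determined by its diagonal (Corollary 4.3.1). Using the first statement, we obtain Gibbs approximations.

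**Theorem C** (Theorem 5.1.1). *Let $\psi$ be a non-negative state with zero correlation length, and let $6\leq\ell\leq L$. There is a coherent Gibbs state $\varphi$ of range $\ell$ with*
$$-\log\langle\psi|\varphi\rangle^2=O\Big(\frac{N}{\ell\log\ell}\Big).$$
*If $\psi$ is Markov, then $\varphi$ can be chosen so that both $-\log\langle\psi|\varphi\rangle^2$ and $\mathrm{KL}(\psi^2\|\varphi^2)$ are $O(N/\ell^2)$. The implied constants depend only on $D$ and $d$.*

Thus, among Markov states, the examples of Theorem A are extremal up to constants. This holds for the relative entropy in every dimension $D\ge2$, and also for the overlap when $D=2$.

## 1. Physical Intuition

This section is informal, and the proofs do not depend on it.

A local classical Hamiltonian cannot easily distinguish two topological sectors that look the same in every small region. One might therefore try to refute the conjecture with the toric code on a torus, by superposing only the loop configurations of one homology class. This state does not have zero correlation length. A logical string that changes the sector has a distant parallel copy. Each of the two has vanishing expectation, whereas their product has expectation one.

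This objection disappears if the logical string cannot be moved off itself, which is what happens for the color code on a triangle [BMD06]. Any two operators that change the sector must cross, so they never fit in separated regions. The choice of sector is then a global constraint which leaves no trace in the correlations.

Teleportation is a different source of non-locality, and it is restricted by non-negativity. Consider a large region, and let $\phi$ be the square root of the distribution of its configurations. If many sites stay entangled with the exterior when the rest of the region is measured, then $\phi$ has larger off-diagonal expectations than the true state at all of these sites. In a state with zero correlation length, such a fluctuation has probability exponentially small in the volume. On the other hand, non-negative amplitudes cannot cancel, and so the true state contains $\phi$ with a weight that is only exponentially small in the boundary. These two estimates are incompatible.

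## 2. Mathematical Preliminaries

### 2.1 States with Zero Correlation Length

Let $\Lambda=\{1,\dots,L\}^D$, with the $\ell^\infty$ distance. Two subsets are *separated* if their distance is at least $2$. Each site carries $\mathbb C^d$ with a fixed basis, and a state is a unit vector $\psi=\sum_x\psi(x)|x\rangle$. It is *non-negative* if $\psi(x)\geq0$ for every configuration $x$.

We write $\rho_A$ for the reduced density matrix on $A$, and $P=|\psi|^2$ for the distribution of configurations. The letter $P$ also denotes its marginals. We write $H$ and $I$ for Shannon entropy and mutual information under $P$, $\mathrm{KL}$ for relative entropy, and $S$ for von Neumann entropy. Unless indicated otherwise, logarithms are natural and $\|\cdot\|$ is the Euclidean or operator norm.

**Definition 2.1.1.** A state has *zero correlation length* if $\rho_{A\cup C}=\rho_A\otimes\rho_C$ whenever $A$ and $C$ are separated.

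By induction, such a state is a product over any family of pairwise separated sets. The property is preserved by tensor products. Any fixed larger separation reduces to this one by grouping sites.

**Lemma 2.1.2.** *Let $\psi$ have zero correlation length, and let $\partial U$ be the set of sites of $U$ adjacent to its complement. Then $S(\rho_U)\leq|\partial U|\log d$.*

*Proof.* The non-zero spectrum of $\rho_{\partial U}$ is that of $\rho_{U\setminus\partial U}\otimes\rho_{U^c}$. Hence $\operatorname{rank}\rho_U=\operatorname{rank}\rho_{U^c}\leq d^{|\partial U|}$. ∎

### 2.2 Measurements and the Markov Property

All measurements are made in the fixed basis. For disjoint sets $A,B$ and a configuration $b$ on $B$, put $\rho_A^b=\langle b|\rho_{A\cup B}|b\rangle$. This operator has trace $P(b)$. The quantity
$$\lambda(A|B):=\sum_b\|\rho_A^b\|$$
is the expected largest eigenvalue of the state left on $A$ by measuring $B$. It equals $1$ exactly when that state is always pure. The *collar* of width $r$ around $A$ is $B_r(A)=\{z\in\Lambda:1\leq \operatorname{dist}(z,A)\leq r\}$.

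**Definition 2.2.1.** A state is *Markov* if $\lambda(A|B)=1$ for every partition $\Lambda=A\sqcup B\sqcup C$ in which $A$ and $C$ are separated.

**Lemma 2.2.2.** *If $\Lambda=A\sqcup B\sqcup C=A'\sqcup B'\sqcup C'$ with $A'\subseteq A$ and $C'\subseteq C$, then $\lambda(A|B)\leq\lambda(A'|B')$.*

*Proof.* We have $\lambda(A|B)=\sum_b\|M_b\|^2$, where $M_b(a,c)=\psi(a,b,c)$. The matrices for the second partition are obtained by cutting each $M_b$ into blocks. By the Cauchy–Schwarz inequality, the squared norm of a matrix is at most the sum of the squared norms of its blocks. ∎

### 2.3 Coherent Gibbs States

**Definition 2.3.1.** A *coherent Gibbs state of range $\ell$* is a unit vector of the form
$$\varphi(x)=\prod_{\operatorname{diam}Z\leq\ell}w_Z(x_Z),$$
where the $w_Z$ are arbitrary non-negative functions.

Equivalently, $\varphi\propto e^{-E/2}$ for a classical Hamiltonian $E$ of range $\ell$ whose terms may take the value $+\infty$. Allowing $\varphi$ to have phases would not increase its overlap with a non-negative state.

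We will refute the following weak form of the conjecture of [Has16]. It is implied by any version in which the error tends to zero and the range is polylogarithmic, or merely sublinear, in $L$.

**Conjecture 2.3.2.** *Fix $D$, $d$ and $\varepsilon>0$. If $L$ is large enough, then every non-negative state with zero correlation length lies within distance $\varepsilon$ of a coherent Gibbs state of range at most $\varepsilon L$.*

**Remark 2.3.3.** Rapidly decaying tails make no difference to this statement. Adding to $E$ a function bounded by $\eta$ moves $\varphi$ by at most $e^\eta-1$. If the total strength of the terms of diameter greater than $r$ containing any given site is $o(r^{-D})$, then the terms of diameter greater than $\varepsilon L$ contribute $\eta=o(1)$.

## 3. Color Code States

### 3.1 Definition and Correlations

We recall the triangular color code of Bombín and Martín-Delgado [BMD06] in explicit coordinates. Fix $m\geq1$, and let
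$$\mathsf T=\{(i,j)\in\mathbb Z^2: i\geq0,\ j\geq 0,\ i+j\leq3m\}.$$
Two points of $\mathbb Z^2$ are *neighbors* if they differ by $\pm(1,0)$, $\pm(0,1)$ or $\pm(1,-1)$. A point with $i-j\equiv1\pmod 3$ is a *center*. The other points of $\mathsf T$ are the *qubits*, and we denote their number by $n$. The *face* of a center in $\mathsf T$ is the set of its neighbors in $\mathsf T$.

We identify sets of qubits with vectors in $\mathbb F_2^n$. Let $V$ be the span of the faces, and let $v_1,v_2,v_3$ be the sets of qubits on the three sides of $\mathsf T$. The next lemma is standard, and we include its proof for completeness.

**Lemma 3.1.1.** *The integer $n$ is odd, and $V^\perp=V\oplus\langle\mathbf 1\rangle$. Any two elements of $V^\perp\setminus V$ have inner product $1$. The vectors $v_1,v_2,v_3$ are linearly independent and lie in $V^\perp\setminus V$.*

*Proof.* Every face has four or six elements, and two distinct faces share zero or two. Hence $V+\langle\mathbf 1\rangle\subseteq V^\perp$. There are $f=3m(m+1)/2$ faces and $n=2f+1$ qubits, so $\mathbf 1\notin V$.

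For the first claim it remains to show that the faces are independent. Given a linear relation among them, assign the coefficient $0$ to the centers outside $\mathsf T$. Color the centers by $i\bmod 3$. Each qubit has one neighboring center of each color, and their three coefficients sum to zero. Neighboring qubits share two of these centers, and so have the same triple of coefficients. The qubits form a connected graph, and the triple vanishes at a corner, which lies in only one face. Thus the relation is trivial.

For $u,u'\in V$ we have $(\mathbf 1+u)\cdot(\mathbf 1+u')=n=1$ in $\mathbb F_2$. Finally, each side has $2m+1$ qubits, meets every face in zero or two qubits, and contains a qubit lying on neither of the other sides. ∎

We place the qubit $(i,j)$ at the site
$$\big(\lceil (i+2j)/3\rceil,\ \lfloor(2i+j)/3\rfloor\big)\in\{0,\dots,2m\}^2 .$$
A qubit placed at $(s,t)$ has $(i+2j,2i+j)$ equal to $(3s,3t)$ or $(3s-1,3t+1)$. Each site therefore receives at most two qubits. We add qubits in the state $|0\rangle$ so that every site has dimension $4$.

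**Lemma 3.1.2.** *Every face occupies a set of sites of diameter at most $1$. If $m\geq2\ell+1$, then every set of sites of diameter at most $\ell$ misses one of $v_1,v_2,v_3$.*

*Proof.* At a center, $(i+2j,2i+j)$ has the form $(3a+1,3b+2)$. Passing to a neighbor changes each entry by $\pm1$ or $\pm2$. The face thus occupies sites in $\{a,a+1\}\times\{b,b+1\}$.

If the sites of two qubits are at distance at most $\ell$, then their values of $i+2j$ differ by at most $3\ell+1$, and so do their values of $2i+j$. The same bound follows for $i$ and for $j$. If a set of diameter at most $\ell$ meets the sides $i=0$ and $j=0$, then all its qubits have $i+j\leq6\ell+2<3m$. ∎

**Proposition 3.1.3.** *The non-negative state $\psi_V=|V|^{-1/2}\sum_{v\in V}|v\rangle$ has zero correlation length and is Markov.*

*Proof.* Let $A$ and $C$ be separated, and let $u=u_A+u_C$, with $u_A$ supported in $A$ and $u_C$ in $C$. No face meets both $A$ and $C$. Hence $u\in V^\perp$ if and only if $u_A,u_C\in V^\perp$.

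Suppose that $u\in V$. Then $u_A$ and $u_C$ lie in the same coset of $V$ in $V^\perp$. They have disjoint supports, so by Lemma 3.1.1 this coset is $V$. Hence $u\in V$ if and only if $u_A,u_C\in V$.

The Pauli operator $X^uZ^{u'}$ has expectation $1$ in $\psi_V$ if $u\in V$ and $u'\in V^\perp$, and $0$ otherwise. The two equivalences above show that these expectations factorize between $A$ and $C$. As Pauli operators span all operators, $\rho_{A\cup C}=\rho_A\otimes\rho_C$.

After the complement of $A\cup C$ is measured, the state is uniform on a coset of $V\cap\mathbb F_2^{A\cup C}=(V\cap\mathbb F_2^A)\oplus(V\cap\mathbb F_2^C)$. It is therefore a product state. ∎

The Markov property also follows from zero correlation length by the bound for non-negative stabilizer states in [LYZ+23].

### 3.2 The Distance to Coherent Gibbs States

**Theorem 3.2.1.** *Let $D\geq2$, $d=4$, $\ell\geq1$ and $L\geq8\ell$, and put $\kappa=\lfloor L/8\ell\rfloor^D$. There is a non-negative Markov state $\psi$ on $\Lambda$ with zero correlation length such that every coherent Gibbs state $\varphi$ of range $\ell$ satisfies*
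$$\langle\psi|\varphi\rangle^2\leq(4/5)^\kappa,\qquad \mathrm{KL}(\psi^2\|\varphi^2)\geq\kappa\,\ell^{D-2}\log2 .$$

The proof uses a binomial identity of the kind familiar from the theory of log-linear models [GMS06]. We first record the inequality that it implies.

**Lemma 3.2.2.** *If $a_1,\dots,a_4,b_1,\dots,b_4\geq0$ satisfy $\prod a_i=\prod b_i$, then*
$$\Big(\sum a_i\Big)^2\leq\frac{16}5\Big(\sum a_i^2+\sum b_i^2\Big).$$

*Proof.* Let $a_4$ be the smallest of the $a_i$. The arithmetic–geometric mean inequality gives $\sum b_i^2\geq4(\prod a_i)^{1/2}\geq4a_4^2$. The Cauchy–Schwarz inequality gives $(\sum a_i)^2\leq(3+\frac15)(a_1^2+a_2^2+a_3^2+5a_4^2)$. ∎

*Proof of Thm. 3.2.1.* Take $m=2\ell+1$, so that $\psi_V$ fits in a square of side $4\ell+3\leq7\ell$. Choose $\kappa$ cubes of side $7\ell$ in $\Lambda$, at mutual distance greater than $\ell$. In each cube, place $\ell^{D-2}$ copies of $\psi_V$ in distinct parallel planes. Put all remaining qubits in the state $|0\rangle$. By Proposition 3.1.3, the resulting state $\psi$ is non-negative and Markov, and has zero correlation length.

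Restrict $\varphi$ to the configurations that vanish outside the cubes. No factor $w_Z$ meets two cubes, so the restriction is a tensor product $\varphi_1\otimes\dots\otimes\varphi_\kappa$ with $\prod_k\|\varphi_k\|\leq1$. Each $\varphi_k$ is a product of non-negative functions of range $\ell$.

Fix one cube. On it, $\psi$ is the uniform superposition over a binary linear space $W$. Let $v_1,v_2,v_3$ be the sides of one of the triangles in this cube. For every configuration $x$, we claim that
$$\prod_{|\epsilon|\text{ even}}\varphi_k\Big(x+\sum_i\epsilon_iv_i\Big)=\prod_{|\epsilon|\text{ odd}}\varphi_k\Big(x+\sum_i\epsilon_iv_i\Big),\tag{1}$$
where $\epsilon$ ranges over $\{0,1\}^3$. It suffices to check this for a single factor $w_Z$. By Lemma 3.1.2, the set $Z$ misses some $v_i$. Flipping $\epsilon_i$ then matches the terms on the two sides.

The space $W\oplus\langle v_1\rangle$ is the union of $|W|/4$ cosets of $\langle v_1,v_2,v_3\rangle$. Choose the base point $x$ of each coset in $W$. Since $v_i+v_j\in W$, the four even points of the coset are exactly those in $W$. By (1), Lemma 3.2.2 and the Cauchy–Schwarz inequality,
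$$\frac1{|W|}\Big(\sum_{x\in W}\varphi_k(x)\Big)^2\leq\frac1{|W|}\cdot\frac{|W|}4\cdot\frac{16}5\|\varphi_k\|^2=\frac45\|\varphi_k\|^2 .$$
Multiplying over the cubes proves the first bound.

For the second bound, write $P=\psi^2$. Let $P'$ be the distribution obtained by replacing $V$ with $V^\perp$ in every triangle. By Lemmas 3.1.1 and 3.1.2, $P$ and $P'$ have the same marginal on every set of diameter at most $\ell$. We may assume that $\mathrm{KL}(P\|\varphi^2)$ is finite. Then
$$\mathbb E_P[-\log\varphi^2]=\mathbb E_{P'}[-\log\varphi^2]\geq H(P').$$
Hence $\mathrm{KL}(P\|\varphi^2)\geq H(P')-H(P)=\kappa\,\ell^{D-2}\log2$. ∎

Taking $\ell=\lfloor L/8\rfloor$ gives the following consequence.

**Corollary 3.2.3.** *Conjecture 2.3.2 is false for $d=4$ and every $D\geq2$.*

**Remark 3.2.4.** The state $\psi_V$ is a ground state of the color code Hamiltonian $-\sum_F(X^F+Z^F)$, where $F$ ranges over the faces. The conjecture therefore fails even for ground states of local commuting Hamiltonians with no sign problem.

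## 4. Measurements on Non-Negative States

### 4.1 Arbitrary Regions

**Theorem 4.1.1.** *Let $\psi$ be a non-negative state with zero correlation length, let $A\subseteq\Lambda$, and let $r\geq2$. Suppose that, for each $1\leq t\leq r$, at most $s$ sites lie at distance exactly $t$ from $A$. Then*
$$-\log\lambda\big(A\,|\,B_r(A)\big)\leq\frac{6s\log d}{\lfloor\log_2r\rfloor}.$$

We begin by fixing notation. Put $B=B_r(A)$, $\sigma=s\log d$ and $\mu=-\log\lambda(A|B)$. Let $Y_0=A$, let $Y_t$ be the set of sites at distance $t$ from $A$ for $1\leq t\leq r$, and let $Y_{r+1}$ consist of the remaining sites. Layers whose indices differ by at least two are separated.

For $1\leq t\leq r$, let $x_t$ be the random configuration on $Y_t$. For every other integer $t$, let $x_t$ be a constant. We identify a subset of $\{1,\dots,r\}$ with the corresponding union of layers.

Fix $k\geq1$. Let $b_t$ be the collection of the $x_u$ with $0<|u-t|<k$, and put $\eta_t=H(x_t|b_t)$. For $1\leq t\leq r$, define the projection
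$$\Pi_t=\sum_b|b\rangle\langle b|\otimes|\phi_b\rangle\langle\phi_b|,\qquad\phi_b(a)=\sqrt{P(x_t=a\,|\,b_t=b)} .$$
If $P(b)=0$, we take any non-negative unit vector for $\phi_b$.

**Lemma 4.1.2.** *We have $\langle\psi|\Pi_t|\psi\rangle\leq e^{-\mu}$ for every $1\leq t\leq r$.*

*Proof.* Let $B_-$ and $B_+$ be the unions of the layers of $B$ recorded by $b_t$ below and above $t$ respectively, and write $b=(b_-,b_+)$. Let $A_-$ and $A_+$ be the unions of all the other layers below and above $t$.

The sets $A_-\cup B_-$ and $A_+\cup B_+$ are separated, so $\rho^b_{A_-\cup A_+}=\rho_{A_-}^{b_-}\otimes\rho_{A_+}^{b_+}$. Since $\langle b|\psi\rangle$ is a vector on $A_-\cup Y_t\cup A_+$, this operator has the same norm as $\rho^b_{Y_t}$. Therefore
$$\langle\psi|\Pi_t|\psi\rangle\leq\sum_b\|\rho^b_{Y_t}\|=\lambda(A_-|B_-)\,\lambda(A_+|B_+)\leq\lambda(A_-|B_-).$$
By Lemma 2.2.2, the last quantity is at most $\lambda(A|B)$. ∎

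Non-negativity enters through the next lemma.

**Lemma 4.1.3.** *Let $T$ be the intersection of $\{1,\dots,r\}$ with a residue class modulo $2k$. Then*
$$|T|\,\mu\leq\sum_{t\in T}\eta_t-H(x_T|x_{B\setminus T})+2\sigma .$$

*Proof.* The projections $\Pi_t$ with $t\in T$ have pairwise separated supports. By Lemma 4.1.2, their product has expectation at most $e^{-|T|\mu}$.

Write a configuration as $(a,y)$, with $a$ on $T$ and $y$ on $\Lambda\setminus T$. Put $q(a|y)=\prod_{t\in T}\phi_{b_t}(a_t)^2$. Since $\psi=\sqrt P$, the same expectation equals
$$\sum_yP(y)\Big(\sum_a\sqrt{P(a|y)\,q(a|y)}\Big)^2\geq\exp\mathbb E\log\frac{q(a|y)}{P(a|y)}=\exp\Big(H(x_T|x_{\Lambda\setminus T})-\sum_{t\in T}\eta_t\Big),$$
where we have used Jensen's inequality twice. Finally,
$$H(x_T|x_{B\setminus T})-H(x_T|x_{\Lambda\setminus T})\leq I(x_B;x_{\Lambda\setminus B})\leq H(x_1,x_r)\leq2\sigma,$$
because $(x_2,\dots,x_{r-1})$ is independent of $x_{\Lambda\setminus B}$. ∎

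It remains to sum over scales. Telescoping entropies in this way is a familiar device in proofs of area laws, see for instance [BH15].

*Proof of Thm. 4.1.1.* Define
$$h(k)=\sum_{u\in\mathbb Z}H(x_{u+1},\dots,x_{u+k-1}),\qquad e(k)=\sum_TH(x_T|x_{B\setminus T}),$$
where $T$ ranges over the $k$ residue classes modulo $k$, intersected with $\{1,\dots,r\}$. Removing one class cuts $B$ into pairwise separated intervals of layers, whose configurations are independent. Hence
$$h(k)=\sum_TH(x_{B\setminus T})=kH(x_B)-e(k).$$
For every $t\in\mathbb Z$, the two halves of $b_t$ are independent. Moreover, $\eta_t=0$ unless $1\leq t\leq r$. It follows that
$$\sum_{t=1}^r\eta_t=h(2k)-2h(k)=2e(k)-e(2k).$$
Summing Lemma 4.1.3 over the $2k$ classes modulo $2k$, we find
$$r\mu\leq2\big(e(k)-e(2k)\big)+4k\sigma .$$
Now sum over $k=1,2,4,\dots,2^{p-1}$, with $p=\lfloor\log_2r\rfloor$. As $e(1)=H(x_B)\leq r\sigma$ and $e(2^p)\geq0$, we obtain $pr\mu\leq2r\sigma+4\cdot2^p\sigma\leq6r\sigma$. ∎

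### 4.2 Typical Sites

For single sites, we obtain a polynomial rate on average. Given $A\subseteq U$, put
$$\delta_U(A)=\sum_b\big\|\hat\rho_A^b-\rho_A^b\big\|_1,\qquad\hat\rho_A^b(a,a')=\sqrt{P(a,b)P(a',b)},$$
where $b$ ranges over the configurations on $U\setminus A$. This is the expected trace-norm distance between the state left on $A$ by measuring $U\setminus A$ and the pure state $\sqrt{P(\cdot|b)}$.

**Theorem 4.2.1.** *Let $\psi$ be a non-negative state with zero correlation length, and let $U\subseteq\Lambda$ be a cube of side $r$. Then*
$$\frac1{|U|}\sum_{z\in U}\delta_U(\{z\})\leq d\,\sqrt{\frac{2^{D+1}D\log d}{r}} .$$

We will deduce this from a general inequality for matrices with non-negative entries. The second half of its proof is the variational argument of Donsker and Varadhan [DV75].

**Lemma 4.2.2.** *Let $\rho$ be a density matrix and $G$ a real symmetric matrix, both with non-negative entries. Put $P(x)=\rho(x,x)$ and $\phi=\sqrt P$. Then*
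$$\log\operatorname{tr}(\rho\,e^G)\geq\langle\phi|G|\phi\rangle-2S(\rho).$$

*Proof.* Sums over $x$ and $y$ are taken over the support of $P$. Let $w=\rho\phi/\langle\phi|\rho|\phi\rangle^{1/2}$. This vector is non-negative, and $|w\rangle\langle w|\leq\rho$ by the Cauchy–Schwarz inequality. Since $0\leq\rho(x,y)\leq\phi(x)\phi(y)$ and $\langle\phi|\rho|\phi\rangle\leq1$, we have
$$\frac{w(x)}{\phi(x)}\geq\sum_y\frac{\rho(x,y)\phi(y)}{\phi(x)}\geq\frac{\sum_y\rho(x,y)^2}{P(x)}=\frac{(\rho^2)(x,x)}{P(x)}>0 .$$
Let $\rho=\sum_jp_j|e_j\rangle\langle e_j|$ be a spectral decomposition. The last ratio is the mean of the $p_j$ with weights $p_j|e_j(x)|^2/P(x)$. Concavity of the logarithm yields
$$\sum_xP(x)\log\frac{w(x)}{\phi(x)}\geq\sum_jp_j\log p_j=-S(\rho).\tag{2}$$

Next, put $w_t=e^{tG}w$. For $t\geq0$, this vector is non-negative, and it is positive on the support of $P$. Pairing $(x,y)$ with $(y,x)$ and using the arithmetic–geometric mean inequality, we get
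$$\frac{\mathrm d}{\mathrm dt}\sum_xP(x)\log w_t(x)\geq\sum_{x,y}G(x,y)P(x)\frac{w_t(y)}{w_t(x)}\geq\langle\phi|G|\phi\rangle .\tag{3}$$
By Jensen's inequality,
$$\log\operatorname{tr}(\rho\,e^G)\geq\log\|w_{1/2}\|^2\geq2\sum_xP(x)\log\frac{w_{1/2}(x)}{\phi(x)} .$$
The result follows from (2) and (3). ∎

Suppose that $\rho_U$ has non-negative entries. Each matrix $\hat\rho_A^b-\rho_A^b$ then has non-negative entries, because $\rho_U$ is positive semidefinite. Put
$$\Delta_U(A)=d^{-|A|}\sum_{b,a,a'}\big(\hat\rho_A^b-\rho_A^b\big)(a,a').$$
The trace norm of a matrix is at most the sum of the absolute values of its entries, so that $\delta_U(A)\leq d^{|A|}\Delta_U(A)$.

**Proposition 4.2.3.** *Let $\rho_U$ be a density matrix with non-negative entries, and let $A_1,\dots,A_n$ be disjoint subsets of $U$ with $\rho_{A_1\cup\dots\cup A_n}=\bigotimes_i\rho_{A_i}$. Then*
$$\sum_i\Delta_U(A_i)^2\leq S(\rho_U).$$

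*Proof.* Let $E_i$ be the projection onto the uniform superposition on $A_i$, and let $\phi$ be the square root of the diagonal of $\rho_U$. Then $\Delta_i:=\Delta_U(A_i)=\langle\phi|E_i|\phi\rangle-\operatorname{tr}(\rho_UE_i)$. The matrix $G=4\sum_i\Delta_iE_i$ has non-negative entries. By the product property and Hoeffding's lemma [Hoe63],
$$\log\operatorname{tr}(\rho_Ue^G)=\sum_i\log\operatorname{tr}\big(\rho_Ue^{4\Delta_iE_i}\big)\leq\sum_i\big(4\Delta_i\operatorname{tr}(\rho_UE_i)+2\Delta_i^2\big).$$
Comparing with Lemma 4.2.2 gives $4\sum\Delta_i^2-2S(\rho_U)\leq2\sum\Delta_i^2$. ∎

*Proof of Thm. 4.2.1.* Divide $U$ into $2^D$ classes according to the parities of the coordinates. The sites of each class are pairwise separated. By Proposition 4.2.3 and Lemma 2.1.2,
$$\sum_{z\in U}\Delta_U(\{z\})^2\leq2^D\cdot2Dr^{D-1}\log d .$$
The claim follows from the Cauchy–Schwarz inequality. ∎

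### 4.3 An Application and an Example

We now consider states of the infinite system on $\mathbb Z^D$. Such a state has zero correlation length if Definition 2.1.1 holds for finite sets. Its diagonal is a probability measure $P$ on configurations. The use of entropy and translation invariance to control conditioning at infinity has a classical precedent in [RvH15].

**Corollary 4.3.1.** *Consider a translation-invariant pure state on $\mathbb Z^D$ with zero correlation length, all of whose reduced density matrices have non-negative entries. For every finite set $A$,*
$$\rho_A(a,a')=\mathbb E\sqrt{P(a\,|\,x_{A^c})\,P(a'\,|\,x_{A^c})}\,.$$
*In particular, the state is determined by its diagonal.*

*Proof.* Denote the right-hand side by $\hat\rho_A(a,a')$. By the Cauchy–Schwarz inequality, $\sum_b\hat\rho_A^b(a,a')$ decreases as $U$ grows. By martingale convergence, its limit is $\hat\rho_A(a,a')$. Hence $\hat\rho_A-\rho_A$ has non-negative entries. If their sum is $d^{|A|}\Delta$, then $\Delta_U(A')\geq\Delta$ for every translate $A'$ of $A$ contained in $U$.

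Lemma 2.1.2 remains valid here. Indeed, by purity the GNS space factorizes as $\mathcal H_U\otimes\mathcal H'$, with the observables outside $U$ weakly dense in $B(\mathcal H')$, and the same proof applies. A large cube $U$ of side $r$ contains at least $cr^D$ pairwise separated translates of $A$, where $c>0$ does not depend on $r$. Proposition 4.2.3 gives $cr^D\Delta^2\leq2Dr^{D-1}\log d$. Letting $r\to\infty$, we find $\Delta=0$. ∎

**Example 4.3.2.** Non-negativity cannot be omitted. Consider the cluster state on $\mathbb Z^2$, stabilized by the operators $Z_z\prod_{z'}X_{z'}$, where $z'$ ranges over the four nearest neighbors of $z$. After grouping the qubits into $2\times2$ blocks, it has zero correlation length. The $X$-part of any non-trivial finite product of stabilizers extends across at least three columns, so it is never contained in one block. Consequently, a block remains maximally mixed after any finite set of other blocks is measured.

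## 5. Approximation by Coherent Gibbs States

### 5.1 Constructing the Approximation

**Theorem 5.1.1.** *There is a constant $C_D$ with the following property. Let $\psi$ be a non-negative state with zero correlation length, and let $6\leq\ell\leq L$.*

1. *There is a coherent Gibbs state $\varphi$ of range $\ell$ with $\langle\psi|\varphi\rangle^2\geq d^{-C_DN/(\ell\log\ell)}$.*
2. *If $\psi$ is Markov, there is a coherent Gibbs state $\varphi$ of range $\ell$ with $\psi(x)^2\leq d^{\,C_DN/\ell^2}\varphi(x)^2$ for every $x$. In particular, $\mathrm{KL}(\psi^2\|\varphi^2)$ and $-\log\langle\psi|\varphi\rangle^2$ are at most $C_DN\ell^{-2}\log d$.*

The construction discards a neighborhood of a skeleton of codimension two, an idea due to Bravyi, Poulin and Terhal in the setting of quantum codes [BPT10].

Fix $r\geq1$ with $\ell\geq2r+4$. The sites all of whose coordinates are at distance at least $r+1$ from $\ell\mathbb Z$ form boxes, which we call *cores*. Let $M$ be the complement of the cores. For each core $J$, the collar $B_r(J)$ lies in $M$. The sets $J\cup B_r(J)$ have diameter less than $\ell$ and are pairwise separated.

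Let $K$ be the set of sites of $M$ having at least two coordinates within distance $r+1$ of $\ell\mathbb Z$. Then $|K|=O(Nr^2/\ell^2)$, where here and below the implied constants depend only on $D$. A site of $M\setminus K$ has one coordinate within distance $r$ of $\ell\mathbb Z$, and all the others at distance at least $r+2$. These sites therefore form pairwise separated boxes of diameter less than $\ell$, which we call *walls*.

**Lemma 5.1.2.** *Put $\gamma=\prod_J\lambda(J|B_r(J))$, where $J$ ranges over the cores. There is a coherent Gibbs state $\varphi$ of range $\ell$ with $\langle\psi|\varphi\rangle\geq d^{-|K|/2}\gamma$. If $\gamma=1$, then $\psi\leq d^{|K|/2}\varphi$ pointwise.*

*Proof.* Let $J$ be a core and $b$ a configuration on its collar. By the Perron–Frobenius theorem, the matrix $\rho_J^b$ has a non-negative unit eigenvector $\phi_{J,b}$ for its largest eigenvalue. Put
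$$\Phi(x)=\prod_J\phi_{J,\,x_{B_r(J)}}(x_J),\qquad Q(x_M)=d^{-|K|}\prod_{\text{walls }F}P(x_F).$$
For each $x_M$, the function $\Phi$ is a unit vector in the variables of the cores. Moreover, $Q$ is a probability distribution. Hence $\varphi=\sqrt Q\,\Phi$ is a coherent Gibbs state of range $\ell$. As the walls are pairwise separated,
$$P(x_M)\leq P(x_{M\setminus K})=d^{|K|}Q(x_M).\tag{4}$$

The projections $\sum_b|b\rangle\langle b|\otimes|\phi_{J,b}\rangle\langle\phi_{J,b}|$ have pairwise separated supports, so their product has expectation $\gamma$. This product maps $\psi$ to $\chi(x_M)\Phi(x)$, where $\chi(x_M)$ is the inner product of $\Phi$ and $\psi$ in the variables of the cores. Thus $\sum\chi^2=\gamma$ and $0\leq\chi(x_M)\leq\sqrt{P(x_M)}$. By (4), we have $\chi\leq d^{|K|/2}\sqrt Q$, whence
$$\langle\psi|\varphi\rangle=\sum_{x_M}\chi\sqrt Q\geq d^{-|K|/2}\gamma .$$
If $\gamma=1$, then $\psi=\chi\Phi\leq d^{|K|/2}\varphi$. ∎

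*Proof of Thm. 5.1.1.* If $\psi$ is Markov, take $r=1$. Then $\gamma=1$, and the second statement follows from Lemma 5.1.2.

For the first statement we may assume that $\ell\geq8$, because some basis state has squared overlap at least $d^{-N}$ with $\psi$. Take $r=\lfloor\ell^{1/3}\rfloor$. There are $O(N/\ell^D)$ cores, and each layer of each collar has at most $2D\ell^{D-1}$ sites. Theorem 4.1.1 gives
$$-\log\gamma=O\Big(\frac{N\log d}{\ell\log\ell}\Big).$$
Since $|K|=O(N/\ell^{4/3})$, the result follows from Lemma 5.1.2. ∎

### 5.2 Optimality

Combining Theorems 3.2.1 and 5.1.1, we obtain the following statement.

**Corollary 5.2.1.** *Fix $D\geq2$ and $d\geq4$, and let $6\leq\ell\leq L/8$. Let $\psi$ range over the non-negative Markov states with zero correlation length, and $\varphi$ over the coherent Gibbs states of range $\ell$. Then*
$$\sup_\psi\inf_\varphi\mathrm{KL}(\psi^2\|\varphi^2)=\Theta(N/\ell^2).$$
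*If $D=2$, the same holds with $-\log\langle\psi|\varphi\rangle^2$ in place of the relative entropy.*

**Remark 5.2.2.** Two questions remain open. First, we do not know whether the exponent $N/\ell^2$ can be achieved for states that are not Markov. For these, we have only improved the exponent $N/\ell$ given by the area law to $N/(\ell\log\ell)$. Second, our counterexamples rely on the existence of locally indistinguishable sectors. They do not decide whether a Gibbs form exists under the additional hypothesis that $\psi$ is the unique ground state of a gapped local Hamiltonian.
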